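\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Isothermalisation in Media of Infinite Mass]
{Isothermalisation in Media of Infinite Mass\\ for Local and Non-local Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
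We ask which solutions of
$$\rho(x)u_t=J\ast u-u\ \text{ in }\R^N\times(0,\infty)$$
tend to a constant when neither $\rho$ nor $\rho u_0$ is integrable, a case left open by Chasseigne and Ferreira. An estimate valid for every bounded density lets us reduce the question, under mild assumptions, to the local equation $\rho v_t=\Delta v$. For radial media we then obtain necessary and sufficient conditions on the initial data. They involve averages over windows whose length is the standard deviation of an exit time, and they cover the critical density $|x|^{-2}$. Data of polynomial growth are also treated.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behaviour of the non-local problem
\begin{equation}\label{eq:nl}
\left\{\begin{array}{ll}
\rho(x)u_t=\cL u:=J\ast u-u,\quad&(x,t)\in\R^N\times(0,\infty),\\
u(x,0)=u_0(x),&x\in\R^N,
\end{array}\right.
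\end{equation}
in a medium of infinite mass. Throughout, $u_0$ is continuous, and $\rho$ is continuous, positive, bounded and \emph{not integrable}. The kernel $J$ is a continuous radial probability density with finite variance. After a dilation we may suppose that
$$\mathbb V(J)=\int_{\R^N}|z|^2J(z)\d z=2N.$$
We say that $u$ \emph{isothermalises} to $c\in\R$ if $u(\cdot,t)\to c$ locally uniformly, and that it does so \emph{in the mean} if $t^{-1}\int_0^tu(x,s)\d s\to c$ for every $x$.

Equation \eqref{eq:nl} describes a particle which rests at $x$ for an exponential time of mean $\rho(x)$ and then makes a jump of law $J$. Its local counterpart is
\begin{equation}\label{eq:loc}
\rho(x)v_t=\Delta v,\qquad v(x,0)=u_0(x).
\end{equation}
We always assume that \eqref{eq:loc} is well posed for bounded data. In Khasminskii's form (see \cite{Gr}), this reads
\begin{equation}\label{U}\tag{U}
\text{for every $\lambda>0$, the only bounded solution of $\Delta w=\lambda\rho w$ is $w=0$.}
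\end{equation}
It holds if $N\le2$ or $\rho\ge\eta/(1+|x|^2)$, and we shall see that it gives uniqueness for \eqref{eq:nl} as well.

Isothermalisation was discovered for local equations in media of finite mass \cite{RK}. For \eqref{eq:nl}, Chasseigne and Ferreira \cite{CF} proved convergence to the $\rho$-mean of $u_0$ when the mass is finite, and convergence to zero when it is infinite and $u_0\in\L^1(\rho)\cap\L^\infty$. They left open the remaining case, $\rho\notin\L^1$ and $u_0\notin\L^1(\rho)$, where they expected the answer to depend jointly on $\rho$, $J$ and $u_0$.

For the local problem with $\rho\equiv1$, Repnikov and Eidelman \cite{RE} showed that a bounded solution tends to $c$ exactly when the means of $u_0$ on large balls do. Zhikov \cite{Zh} obtained a criterion for non-degenerate densities with a mean value, and densities with power decay were studied in \cite{EK,EKT}. The special role of $\rho=|x|^{-2}$ appears in \cite{IS}, for data in $\L^1(\rho)$. The comparison of non-local with local diffusion goes back to \cite{CCR} for $\rho\equiv1$, and operator estimates for periodic coefficients are given in \cite{PSSZ}. Those two comparisons use Fourier analysis, which is not available for a general $\rho$.

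\

\noindent\textbf{Organisation and main results}

Section \ref{sect:prelim} gives an exact identity between the resolvents of the two problems. In Section \ref{sect:comp} we use it to compare the semigroups $Q_t$ of \eqref{eq:nl} and $P_t$ of \eqref{eq:loc}.

\begin{theorem}\label{thm:op}
If $J$ has a finite fourth moment, there is a constant $C_J$, depending only on $J$, such that for all $2\le p<\infty$ and $t>0$,
$$\|Q_t-P_t\|_{\L^p(\rho)\to\L^p(\rho)}\le C_J\,\frac{p\,\|\rho\|_\infty}{t}.$$
\end{theorem}

To deal with bounded data we introduce the hypothesis
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\text{$J$ has a finite fourth moment, and one of the following holds:}\\
N\le2;\qquad\lim_{|x|\to\infty}|x|^2\rho(x)=\infty;\qquad\rho\in\L^q(\R^N)\text{ for some }q<\infty.
\end{gathered}
\end{equation}
It asks for no symmetry, smoothness or asymptotic profile of the density. The next theorem says that the kernel then has no influence on isothermalisation.

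\begin{theorem}\label{thm:equi}
Let $u_0$ be bounded.
\begin{itemize}
\item[(i)] $u$ isothermalises to $c$ in the mean if and only if $v$ does.
\item[(ii)] Under \eqref{H}, $u$ isothermalises to $c$ if and only if $v$ does.
\item[(iii)] In the first two cases of \eqref{H}, $u(\cdot,t)-v(\cdot,t)\to0$ locally uniformly.
\end{itemize}
\end{theorem}

The threshold $|x|^{-2}$ in \eqref{H} is optimal up to a logarithm. For $N\ge3$, statement (ii) fails for a density with $\rho\ge\eta|x|^{-2}/\log|x|$ at infinity (Proposition \ref{prop:ex}).

Section \ref{sect:bdd} identifies the data which isothermalise when $\rho$ is radial. The data need not be radial. Let $M$ and $\sigma\ge0$ be the radial functions defined by
$$\Delta M=\rho,\qquad\Delta(\sigma^2)=2|\nabla M|^2,\qquad M(0)=\sigma(0)=0.$$
They are the mean and the standard deviation of the time which the diffusion takes to go from $0$ to $\partial B_r$, and \eqref{U} means that $M$ is unbounded. Define $r(t)$ by $M(r(t))=t$, and put
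$$\cE(t)=\frac{\int_{B_{r(t)}}u_0\,\rho\d x}{\int_{B_{r(t)}}\rho\d x},\qquad\sigma_t=\sigma(r(t)).$$
The criterion is
\begin{equation}\label{W}\tag{W}
\lim_{t\to\infty}\frac1{\eps\sigma_t}\int_t^{t+\eps\sigma_t}\cE(s)\d s=c\qquad\text{for every }\eps>0.
\end{equation}
Let $\lambda_1(r)$ be the first Dirichlet eigenvalue of $-\rho^{-1}\Delta$ in $B_r$.

\begin{theorem}\label{thm:crit}
Let $\rho$ be radial and $u_0$ bounded.
\begin{itemize}
\item[(i)] $u$ isothermalises to $c$ in the mean if and only if $t^{-1}\int_0^t\cE(s)\d s\to c$.
\item[(ii)] Under \eqref{H}, condition \eqref{W} implies that $u$ isothermalises to $c$.
\item[(iii)] Under \eqref{H}, condition \eqref{W} is also necessary if one of the following holds for large $r$:
$$\textup{(a) $r^{2N-2}\rho(r)$ is monotone;}\qquad\textup{(b) }M=O(\sigma);\qquad\textup{(c) }\lambda_1\sigma\to\infty.$$
\end{itemize}
The same statements hold for $v$, without \eqref{H}.
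\end{theorem}

To our knowledge this is new for the local equation too. For power densities it gives the following answer, in the whole range where the mass is infinite and \eqref{U} holds.

\begin{corollary}\label{cor:power}
Let $J$ have a finite fourth moment, let $u_0$ be bounded, and let $\rho\asymp(1+|x|)^{-\gamma}$ be radial, with $0\le\gamma\le\min(N,2)$. Unless $\gamma=2<N$, the solution $u$ isothermalises to $c$ if and only if $\int_{B_R}u_0\rho\big/\int_{B_R}\rho\to c$. If $\gamma=2<N$, it does so if and only if
$$\int_{R<|x|<Re^{\eps\sqrt{\log R}}}(u_0-c)\,\rho\,|x|^{2-N}\d x=o\big(\sqrt{\log R}\big)\qquad\text{for every }\eps>0.$$
\end{corollary}

The first case contains the theorem of \cite{RE}. The second has the form of the classical description of Borel summability by moving averages \cite{Bi}. For example, let $N\ge3$ and $\rho=(1+|x|^2)^{-1}$. Data equal to $1+\cos\log|x|$ at infinity isothermalise to $1$, although their means on balls oscillate. Data equal to $1+\cos\sqrt{\log|x|}$ isothermalise only in the mean.

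Finally, Section \ref{sect:unb} deals with growing data.

\begin{theorem}\label{thm:unb}
Let $J$ have moments of all orders, let $\rho\ge\eta(1+|x|)^{-\gamma}$ with $0\le\gamma<2$, and let $0\le u_0\le C(1+|x|)^\alpha$ with $\alpha\ge0$. Put $\beta=\alpha/(2-\gamma)$. For all $p<\infty$ and $\eps>0$, the minimal solutions satisfy $u-v=O(t^{\beta-1+\eps})$ in $\L^p_{\rm loc}(\R^N)$. If moreover $\gamma<N$ and $|x|^\gamma\rho(x)\to1$, then in $\L^p_{\rm loc}(\R^N)$,
$$u(\cdot,t)=\frac{\int u_0\,G_t\,\rho\d y}{\int G_t\,\rho\d y}+o(t^\beta),\qquad G_t(y)=\exp\Big(-\frac{|y|^{2-\gamma}}{(2-\gamma)^2t}\Big).$$
\end{theorem}

This formula accounts for both examples, $1$ and $|x|^2+\mathbb V(J)t$, given in \cite{CF} to illustrate the open question. Two points are not settled here. For general non-radial media we obtain the reduction to \eqref{eq:loc} but no explicit criterion, and we prove the necessity of \eqref{W} only under (a), (b) or (c).

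\section{Preliminaries}\label{sect:prelim}

Let $Y_t$ be the jump process described above. Let $X_t$ be the Brownian motion $B_s$ of generator $\Delta$, time-changed by the inverse of $\int_0^s\rho(B_\tau)\d\tau$. Their transition semigroups $Q_t$ and $P_t$ are symmetric and sub-Markovian in $\L^2(\rho)$, see \cite[\S6.2]{FOT}. We set $u(t)=Q_tu_0$ and $v(t)=P_tu_0$. When $u_0\ge0$, these are the minimal solutions.

We write $S_\lambda$ and $R_\lambda$ for the resolvents of $Q_t$ and $P_t$, and $\|\cdot\|_p$ for norms in $\L^p(\rho)$. For bounded continuous $f$, condition \eqref{U} shows that $R_\lambda f$ is the only bounded solution of $\lambda\rho w-\Delta w=\rho f$. In particular $P_t1=1$.

\begin{definition}
An \emph{eternal solution} of \eqref{eq:nl} is a bounded continuous function $W$ on $\R^N\times\R$ with $W(t+s)=Q_sW(t)$ for all $t\in\R$ and $s>0$. For \eqref{eq:loc} we replace $Q_s$ by $P_s$.
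\end{definition}

We use three known results. First, bounded solutions of $\cL w=0$ are constant (Choquet--Deny; see also \cite{CF}). Second, for bounded $h$, the limits $\lambda\int_0^\infty e^{-\lambda t}h\d t\to c$ as $\lambda\to0$ and $t^{-1}\int_0^th\to c$ as $t\to\infty$ are equivalent (Hardy--Littlewood). Third, a symmetric sub-Markovian semigroup is holomorphic and contractive in $\L^p$ on the sector $|\arg t|<\arcsin(2\sqrt{p-1}/p)$, see \cite{LP}. Cauchy's inequalities on the disc of centre $t$ and radius $t/\sqrt p$ then give, for $2\le p<\infty$,
\begin{equation}\label{eq:an}
\|P_t'\|_{p\to p},\ \|Q_t'\|_{p\to p}\le\frac{\sqrt p}t,\qquad\|P_t''\|_{p\to p},\ \|Q_t''\|_{p\to p}\le\frac{2p}{t^2}.
\end{equation}

\begin{lemma}\label{lem:et}
The following holds for each of the two problems.

\textup{(i)} If $u_0$ is bounded and $t_n\to\infty$, the time translates of the solution by $t_n$ converge locally uniformly, along a subsequence, to an eternal solution.

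\textup{(ii)} An eternal solution with $\sup_t\|W(t)\|_q<\infty$ for some $2\le q<\infty$ is zero.

In particular, solutions with compactly supported data tend to zero locally uniformly.
\end{lemma}

\begin{proof}
The translates of $v$ are locally equicontinuous by interior parabolic estimates. For $u$ we have $|u_t|\le2\|u_0\|_\infty/\rho$ and
$$u(x,t)=e^{-t/\rho(x)}u_0(x)+\int_0^t\frac{e^{-s/\rho(x)}}{\rho(x)}(J\ast u)(x,t-s)\d s,$$
where $J\ast u$ is uniformly continuous in $x$, uniformly in $t$. Ascoli's theorem and dominated convergence give (i).

In (ii), write $W(t')-W(t)=(Q_{s+t'-t}-Q_s)W(t-s)$ and let $s\to\infty$. By \eqref{eq:an}, $W$ does not depend on $t$. Hence $\cL W=0$, so $W$ is constant, and $W=0$ because $\rho\notin\L^1$. The local case is identical.
\end{proof}

The next lemma says that $\cL^{-1}$ and $\Delta^{-1}$ differ by convolution with a finite measure, exactly or approximately.

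\begin{lemma}\label{lem:K}
There is a radial probability density $k$ with $\Delta k=J-\delta_0$. For each $\eps>0$ there are a finite measure $K$ and a function $\kappa$ with $\int|\kappa|\le\eps$ such that
$$k-\delta_0=K\ast(J-\delta_0)+\kappa.$$
If $J$ has a finite fourth moment, we may take $\kappa=0$.
\end{lemma}

\begin{proof}
Let $g_r\ge0$ be the Green function of $B_r$ with pole $0$, extended by zero. Then $\Delta g_r+\delta_0$ is the uniform probability on $\partial B_r$. Testing with $|x|^2$ and $|x|^4$ gives $\int g_r=r^2/(2N)$ and $\int|x|^2g_r=r^4/(4N+8)$. So $k=\int g_{|z|}J(z)\d z$ has the first property.

The annihilator of $(J-\delta_0)\ast\L^1$ in $\L^\infty$ consists of the constants. Hence this space is dense among integrable functions of integral zero. Apply this to $k-J$ in $k-\delta_0=(J-\delta_0)+(k-J)$.

If $J$ has a fourth moment, then $k$ has a second moment. The same construction gives $k_2\in\L^1$ with $\Delta k_2=k-\delta_0$. Thus $1-\hat J=|\xi|^2\hat k$ and $1-\hat k=|\xi|^2\hat k_2$, and we need
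$$\hat K=\frac{\hat k_2}{\hat k}=\frac{1-\hat k+\hat k_2}{1-\hat J+\hat k}.$$
The last denominator is positive everywhere and tends to $1$ at infinity. Wiener's lemma provides such a $K$ in $\delta_0+\L^1$.
\end{proof}

Put $Tg=K\ast(\rho g)$, and let $\|K\|$ be the total variation. Young's inequality gives $\|Tg\|_p\le\|\rho\|_\infty^{1/p}\|K\|\,\|\rho g\|_{\L^p(\R^N)}$. Therefore
\begin{equation}\label{eq:T}
\|Tg\|_p\le\|K\|\,\|\rho\|_\infty\|g\|_p,\qquad\|Tg\|_q\le C\|g\|_\infty\ \text{ if }\rho\in\L^q(\R^N).
\end{equation}

\begin{lemma}\label{lem:res}
If $U,f$ are bounded and continuous and $\lambda\rho U-\cL U=\rho f$, then
\begin{equation}\label{eq:res}
U-R_\lambda f=(\lambda R_\lambda-I)\big[T(\lambda U-f)+\kappa\ast U\big].
\end{equation}
Consequently, bounded classical solutions of \eqref{eq:nl} are unique, and $Q_t1=1$.
\end{lemma}

\begin{proof}
Call the bracket $D$. By Lemma \ref{lem:K}, $w=k\ast U$ equals $U+D$, and
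$$\Delta w=\cL U=\rho(\lambda w-\lambda D-f).$$
Thus $w=R_\lambda(f+\lambda D)$, which is \eqref{eq:res}.

The Laplace transform $U$ of the difference of two bounded solutions corresponds to $f=0$. Hence $\|U\|_\infty\le2(\lambda\|K\|\|\rho\|_\infty+\eps)\|U\|_\infty$. With $\eps=1/4$, we find $U=0$ for all small $\lambda$, so the two solutions coincide.
\end{proof}

\section{Comparison with the local problem}\label{sect:comp}

Suppose that $\kappa=0$. Then \eqref{eq:res} reads $S_\lambda-R_\lambda=(\lambda R_\lambda-I)T(\lambda S_\lambda-I)$. We divide by $\lambda^2$ and invert the Laplace transform. For bounded $u_0$ this yields
\begin{equation}\label{eq:time}
\int_0^t(t-s)(u-v)(s)\d s=Z(t)-\int_0^t\big(P_sTu_0+Tu(s)\big)\d s+t\,Tu_0,
\end{equation}
where $Z(t)=\int_0^tP_{t-s}TQ_su_0\d s$. We now trade time derivatives for decay, in the spirit of the diffusion phenomenon for damped waves \cite{CH}.

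\begin{proof}[Proof of Theorem \ref{thm:op}]
By density, let $u_0$ be continuous with compact support. For fixed $a\in(0,t)$,
$$Z(t)=\int_0^aP_{t-s}TQ_su_0\d s+\int_0^{t-a}P_sTQ_{t-s}u_0\d s.$$
Differentiate \eqref{eq:time} twice in $\L^p(\rho)$, and then put $a=t/2$:
\begin{align*}
Q_t-P_t={}&\int_{t/2}^t\big(P_s''TQ_{t-s}+P_{t-s}TQ_s''\big)\d s\\
&+P_{t/2}'TQ_{t/2}+P_{t/2}TQ_{t/2}'-P_t'T-TQ_t'.
\end{align*}
By \eqref{eq:an} and \eqref{eq:T}, the norm is at most $(4p+6\sqrt p)\|K\|\|\rho\|_\infty/t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
We may assume $|u_0|\le1$.

(i) By \eqref{eq:res},
$$\|\lambda S_\lambda u_0-\lambda R_\lambda u_0\|_\infty\le4\lambda\|K\|\|\rho\|_\infty+2\eps.$$
Let $\lambda\to0$, then $\eps\to0$, and use the Hardy--Littlewood theorem.

(iii) Let $\ell\ge0$ be smooth and equal to $\log|x|$ for $|x|\ge2$, so that $\Delta\ell=(N-2)|x|^{-2}$ there. In both cases considered, for each $\delta>0$ there is a continuous, compactly supported $g\ge0$ with $\Delta\ell\le\rho(\delta+g)$. It\^o's formula and Fatou's lemma give
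$$P_t\ell\le\ell+\delta t+\int_0^tP_sg\d s.$$
By Lemma \ref{lem:et}, it follows that $P_t\ell=o(t)$ locally uniformly.

Fix $\eps>0$, and let $\chi$ be the indicator of the ball of radius $e^{\eps t}$. Then $P_t(1-\chi)\le P_t\ell/(\eps t)\to0$ locally uniformly. Choose $p=\eps t$, so that $\limsup_{t\to\infty}\|\chi\|_p\le e^N$. We have
$$|u(t)-v(t)|\le|(Q_t-P_t)(u_0\chi)|+|(Q_t-P_t)\chi|+2P_t(1-\chi).$$
By Theorem \ref{thm:op}, the first two terms have $\L^p(\rho)$ norm at most $C\eps$ for large $t$. H\"older's inequality gives, for every ball $B$,
$$\limsup_{t\to\infty}\int_B|u-v|\rho\le C\eps\int_B\rho.$$
So $u-v\to0$ in $\L^1_{\rm loc}$, and locally uniformly by Lemma \ref{lem:et}(i).

(ii) Only the case $\rho\in\L^q(\R^N)$ remains. We may take $q\ge2$ and $c=0$. Let $\varphi\in\mathrm C_c^\infty(-1,1)$, and denote convolution in time by $\star$. Convolving \eqref{eq:time} with $\varphi''$ gives, for $t>1$,
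$$\varphi\star(u-v)(t)=\int_0^\infty\Phi(t-s)Tu(s)\d s-\varphi'\star(P_\cdot Tu_0+Tu)(t),$$
where $\Phi(s)=\int_0^\infty\varphi''(s-\tau)P_\tau\d\tau$. The norm $\|\Phi(s)\|_{q\to q}$ is bounded and vanishes for $s<-1$. By \eqref{eq:an} it is $O(s^{-2})$ at infinity. The second estimate in \eqref{eq:T} therefore shows that
$$\sup_{t>1}\|\varphi\star(u-v)(t)\|_q<\infty.$$
Suppose that one of the two solutions tends to zero, and let $W$ be a limit of translates of the other. By Fatou's lemma, the eternal solution $\varphi\star W$ is bounded in $\L^q(\rho)$. It vanishes by Lemma \ref{lem:et}(ii). As $\varphi$ is arbitrary, $W=0$, and the other solution tends to zero too.
\end{proof}

\section{Asymptotic behaviour for bounded solutions}\label{sect:bdd}

In this section $\rho$ is radial. In view of Theorem \ref{thm:equi} we work with $v$, and we normalise $c=0$ and $|u_0|\le1$. Let $f$ be the spherical mean of $u_0$, and put
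$$h(t)=v(0,t)=P_tf(0),\qquad m(r)=\int_0^r\rho(y)y^{N-1}\d y,\qquad F(r)=\int_0^{M(r)}\cE(s)\d s.$$
Then $M'=r^{1-N}m$, $m(r)\to\infty$ and $\Delta F=\rho f$. More generally, for radial functions,
\begin{equation}\label{eq:dM}
\Delta w=\rho g\quad\Longrightarrow\quad\frac{\mathrm dw}{\mathrm dM}(r)=\frac1{m(r)}\int_0^rg\d m.
\end{equation}
The proof is split into several steps.

\subsection{Exit times}

Let $\phi(r,\lambda)$ be the radial solution of $\Delta\phi=\lambda\rho\phi$ with $\phi(0,\lambda)=1$. It is entire in $\lambda$, of order at most $1/2$. By Hadamard's theorem,
$$\phi(r,\lambda)=\prod_j\big(1+\lambda a_j(r)\big),$$
where $a_1(r)>a_2(r)>\cdots$ are the reciprocals of the radial Dirichlet eigenvalues of $-\rho^{-1}\Delta$ in $B_r$. Expanding $\Delta\log\phi+|\nabla\log\phi|^2=\lambda\rho$ in powers of $\lambda$, we get
$$M=\sum_ja_j,\qquad\sigma^2=\sum_ja_j^2.$$
Since $\phi\le e^{\lambda M}$, condition \eqref{U} forces $M\to\infty$. The converse follows from the maximum principle, with the supersolution $M+1/\lambda$. Each $a_j$ increases with $r$, so
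\begin{equation}\label{eq:lip}
0\le\sigma(r')-\sigma(r)\le M(r')-M(r)\qquad\text{for }r\le r'.
\end{equation}

Let $\tau_r$ be the exit time from $B_r$ of $X$ started at $0$. Then $\E e^{-\lambda\tau_r}=1/\phi(r,\lambda)$. As is classical \cite{Ke}, $\tau_r$ thus has the law of a sum of independent exponential variables of means $a_j(r)$. Its density $\pi_r$ is log-concave, with mean $M(r)$ and variance $\sigma(r)^2$. Such a density is unimodal and bounded by $1/\sigma(r)$, see \cite[Lemma 5.5]{LV}. Hence
\begin{equation}\label{eq:shift}
\int_\R|\pi_r(t+s)-\pi_r(t)|\d t\le2|s|/\sigma(r).
\end{equation}

\begin{lemma}\label{lem:red}
If $h(t)\to0$, then $v$ isothermalises to $0$. The same holds in the mean. Moreover, \eqref{W} is equivalent to
\begin{equation}\label{eq:W2}
\lim_{r\to\infty}\ \sup_{r'\ge r}\ \frac{|F(r')-F(r)|}{M(r')-M(r)+\sigma(r)}=0.
\end{equation}
\end{lemma}

\begin{proof}
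Let $V$ be a limit of translates of $v$, and let $\mathcal R$ be the reflection in a hyperplane through $0$. The eternal solution $V-V\circ\mathcal R$ vanishes on the hyperplane, which $X$ hits almost surely. By optional stopping it vanishes everywhere, so $V$ is radial. Stopping at $\tau_r$ gives $\pi_r\star V(r,\cdot)=V(0,\cdot)=0$. The Fourier transform of $\pi_r$ has no zero, so $V=0$ by Wiener's Tauberian theorem.

For convergence in the mean, note that $\Delta(\lambda R_\lambda u_0)\to0$ uniformly as $\lambda\to0$. So $\lambda R_\lambda u_0$ is locally precompact, and its limit points are constants.

Clearly \eqref{eq:W2} implies \eqref{W}. Conversely, cut $[M(r),M(r')]$ into consecutive windows $[t,t+\eps\sigma_t]$ and a remainder of length at most $\eps\sigma(r')$. For large $r$, condition \eqref{W} gives $|F(r')-F(r)|\le\eps\big(M(r')-M(r)+\sigma(r')\big)$. We conclude by \eqref{eq:lip}.
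\end{proof}

\subsection{Sufficiency}

\begin{lemma}\label{lem:conc}
If $X_0=0$, then $\E F(X_t)=\int_0^th$, $\E M(X_t)=t$ and $\E|M(X_t)-t|\le4\sigma_t$.
\end{lemma}

\begin{proof}
We have $\phi(r,1)\ge M(r)\to\infty$, so $\mathrm d\phi/\mathrm dM\to\infty$ by \eqref{eq:dM}. Thus
$$M(r)\Pb(\tau_r\le t)\le e^tM(r)/\phi(r,1)\to0\qquad\text{as }r\to\infty.$$
Since $|F|\le M$, both identities follow from Dynkin's formula at time $t\wedge\tau_r$.

Now let $r=r(t)$ and $g=(t-M)_+$, so that $\E|M(X_t)-t|=2\E g(X_t)$. The value $g(x)$ is the mean exit time from $B_r$ starting at $x$. Hence
$$\E[g(X_t);\tau_r>t]=\E(\tau_r-t)_+\le\sigma(r).$$
The one-dimensional diffusion $|X|$ is stochastically monotone, so $P_sg$ is radially nonincreasing. Therefore, for all $s\ge0$,
$$P_sg(r)\le\frac1{m(r)}\int_0^\infty P_sg\d m=\frac1{m(r)}\int_0^rg\d m\le a_1(r)\le\sigma(r).$$
Here we used that $g$ is the image of $1$ under the Green operator of $B_r$, whose norm in $\L^2(\rho)$ is $a_1(r)$. The strong Markov property gives $\E[g(X_t);\tau_r\le t]\le\sigma(r)$.
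\end{proof}

\begin{proposition}\label{prop:suf}
If $F=o(M)$, then $t^{-1}\int_0^th\to0$. If \eqref{W} holds, then $h(t)\to0$.
\end{proposition}

\begin{proof}
In the first case $|F|\le\delta M+C_\delta$, so $|\int_0^th|\le\delta t+C_\delta$ for every $\delta>0$.

In the second case, \eqref{eq:W2} shows that for $\delta>0$ and large $t$,
$$|F(y)-F(r(t))|\le\delta\big(|M(y)-t|+\sigma_t\big)\qquad\text{for all }y\ge0.$$
(Bounded values of $y$ are covered because $|M(y)-t|\to\infty$.) Lemma \ref{lem:conc} yields $\int_0^t(h-\cE)=o(\sigma_t)$. By \eqref{eq:lip} and \eqref{W}, the mean of $h$ on $[t,t+\eps\sigma_t]$ tends to zero for every $\eps>0$.

It remains to bound the oscillation of $h$ on this interval. Let $\delta<1/2$, and choose $r$ with $\sigma(r)=\delta\sigma_t$. By \eqref{eq:lip}, $t-M(r)\ge\sigma_t/2$. Chebyshev's inequality gives $\Pb(\tau_r>t)\le4\delta^2$. So for $t'\ge t$,
$$\Big|h(t')-\int_0^\infty\pi_r(t'-s)P_sf(r)\d s\Big|\le4\delta^2.$$
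By \eqref{eq:shift}, $|h(t')-h(t)|\le8\delta^2+2\eps/\delta$ for $t\le t'\le t+\eps\sigma_t$. Taking $\eps=\delta^3$, we get $\limsup|h|\le10\delta^2$.
\end{proof}

\subsection{Necessity}

There is in general no self-similar limit to which Wiener's theorem could be applied. Instead we build an entire function from rescaled Laplace transforms and show that it vanishes.

For $0<y<r$, let $\theta_y(r,\lambda)$ be the radial solution of $\Delta\theta=\lambda\rho\theta$ with $\theta=0$ and $y^{N-1}\theta'=1$ at radius $y$. Define
$$\Psi(r,\lambda)=\int_0^r\theta_y(r,\lambda)f(y)\d m(y),\qquad M_y(r)=\int_y^r\theta_{y'}(r,0)\d m(y').$$
Then $\Delta\Psi=\rho(\lambda\Psi+f)$ and $\Psi(0,\lambda)=0$. Consequently,
\begin{equation}\label{eq:side}
R_\lambda f(r)+\Psi(r,\lambda)=\phi(r,\lambda)\int_0^\infty e^{-\lambda t}h(t)\d t\qquad\text{for }\Re\lambda>0.
\end{equation}
As before, $\theta_y(r,\lambda)=\theta_y(r,0)\prod_j(1+\lambda a_j(y,r))$, where the $a_j(y,r)$ are the reciprocals of the radial Dirichlet eigenvalues of the annulus.

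\begin{lemma}\label{lem:Psi}
Let $s\ge\sigma(r)$ and $\Re z=-\xi<0$. Put $\Pi_y(z)=\prod_j(1+za_j(y,r)/s)$ and $\zeta_0=1+|z|^2/(2\xi)$. Then
$$\frac{|\Psi(r,z/s)|}s\le\frac{e^{|z|^2/2+\xi}}\xi,\qquad\frac{|\Psi(r,z/s)|}s\le\frac1\xi+\zeta_0\sup_{y:\,M_y(r)\le\zeta_0s}|\Pi_y(z)|.$$
\end{lemma}

\begin{proof}
Let $a_j^*$ be the reciprocals of the radial eigenvalues of the annulus with a Neumann condition at $y$ and a Dirichlet condition at $r$. The corresponding Hadamard product, expanded to first order, gives $\sum_ja_j^*=M_y(r)$. The min-max principle gives
$$a_j(y,r)\le a_j(r),\qquad a_j(y,r)\ge a^*_{j+1},\qquad a_1^*\le a_1(r)\le s.$$
For the last bound, extend test functions by a constant inside $B_y$. With $\zeta=M_y(r)/s$, we obtain $\sum_ja_j(y,r)/s\ge\zeta-1$ and $\sum_ja_j(y,r)^2\le s^2$. The elementary inequality $|1+w|\le\exp(\Re w+|w|^2/2)$ now shows that
$$|\Pi_y(z)|\le e^{|z|^2/2-\xi(\zeta-1)}=e^{-\xi(\zeta-\zeta_0)}.$$
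In the variable $\zeta$ we have $\Psi(r,z/s)/s=\int_0^{M(r)/s}\Pi_y(z)f(y)\d\zeta$. Using the bound on the whole interval gives the first estimate. Using it only for $\zeta>\zeta_0$ gives the second.
\end{proof}

\begin{lemma}\label{lem:key}
Assume one of the following:
\begin{itemize}
\item[(A)] $h(t)\to0$, and \textup{(a)}, \textup{(b)} or \textup{(c)} holds; put $s_*=\sigma$.
\item[(B)] $t^{-1}\int_0^th\to0$; put $s_*=M$.
\end{itemize}
Then $\eta(r):=\sup_{s\ge s_*(r)}|\Psi(r,-1/s)|/s$ is bounded and tends to zero as $r\to\infty$.
\end{lemma}

\begin{proof}
Boundedness comes from Lemma \ref{lem:Psi}. Take $r_n\to\infty$ and $s_n\ge s_*(r_n)$, and set
$$\Psi_n(z)=\frac{\Psi(r_n,z/s_n)}{s_n},\qquad\mu_n=\frac{M(r_n)}{s_n}.$$
It suffices to show that $\Psi_n(-1)\to0$ along a subsequence. We may assume that $\mu_n\to\mu\in[0,\infty]$ and that $a_j(r_n)/s_n\to b_j$ for each $j$. Then $\sum b_j^2\le1$ and $\sum b_j\le\mu$.

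\smallskip\noindent\emph{Step 1: an entire limit.}
Let $h_n(t)=h(s_n(t+\mu_n))$ for $t>-\mu_n$, and $h_n(t)=0$ otherwise. Then $h_n\to0$ in $\L^\infty(\R)$-weak*. In case (A), this is because $s_n$ is bounded below and $s_n+\mu_n\to\infty$. In case (B), it is because $\mu_n\le1$ and $s_n\to\infty$. Put
$$E_n(z)=e^{-\mu_nz}\phi(r_n,z/s_n),\qquad H_n(z)=E_n(z)\int_{-\mu_n}^0e^{-zt}h_n(t)\d t-\Psi_n(z).$$
These functions are entire, and $|E_n(z)|\le e^{|z|^2/2}$. By \eqref{eq:side}, for $\Re z>0$,
$$H_n(z)=\frac{R_{z/s_n}f(r_n)}{s_n}-E_n(z)\int_0^\infty e^{-zt}h_n(t)\d t,$$
and the first term is at most $1/\Re z$ in modulus. The two formulas and Lemma \ref{lem:Psi} give
$$|H_n(z)|\le2e^{|z|^2/2+|z|}/|\Re z|\qquad\text{for }\Re z\ne0.$$
To cross the imaginary axis we borrow the factor $1+z^2/R^2$ from \cite{Ne}. On $|z|=R$ its modulus is $2|\Re z|/R$. The maximum principle for $(1+z^2/R^2)H_n$, used on $|z|\le R/2$, yields $|H_n(z)|\le Ce^{C|z|^2}$ in the whole plane.

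So a subsequence converges to an entire function $H$ with the same bound. Since $h_n\to0$ weakly,
$$|H(z)|\le1/\Re z\ \text{ if }\Re z>0,\qquad H(z)=-\lim\Psi_n(z)\ \text{ if }\Re z<0.$$

\smallskip\noindent\emph{Step 2: growth in a sector.}
If $|\arg(-w)|\le\pi/4$, then $|1+w|\le\max(1,|w|)$. Hence for $|\arg(-z)|\le\pi/4$,
$$|\Pi_y(z)|\le\prod_j\max\big(1,|z|a_j(r_n)/s_n\big).$$
Only the indices $j\le|z|^2$ contribute, since $a_j(r_n)/s_n\le j^{-1/2}$. We can thus pass to the limit in Lemma \ref{lem:Psi}. In this sector, for $|z|\ge1$,
\begin{equation}\label{eq:sector}
\log|H(z)|\le\log(C|z|)+\sum_j\log^+(b_j|z|).
\end{equation}
By dominated convergence the right-hand side is $o(|z|^2)$, and it is $o(|z|)$ if $\sum b_j<\infty$.

\smallskip\noindent\emph{Step 3: the negative axis.}
We claim that $\log^+|H(-\xi)|=o(\xi)$ as $\xi\to+\infty$. This follows from \eqref{eq:sector} if $\mu<\infty$, which covers (B) and (b). It also follows in case (c), where all the $b_j$ vanish.

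There remains the case where $\mu=\infty$ and $q=r^{2N-2}\rho$ is monotone for $r\ge r_0$. In the variable $\int r^{1-N}\d r$, the equation for $\theta_y(\cdot,-\nu)$ is $\ddot\theta+\nu q\theta=0$. We apply Sonin's classical argument, with $\nu>0$ and $y\ge r_0$. If $q$ is nonincreasing, so is $\dot\theta^2+\nu q\theta^2$. Then $|\dot\theta|\le1$, and so
$$|\theta_y(r,-\nu)|\le\theta_y(r,0).$$
If $q$ is nondecreasing, we exchange the endpoints: the Wronskian identity $\theta_y(r,\lambda)=-\theta_r(y,\lambda)$ gives the same bound. Thus $|\Pi_y(-\xi)|\le1$ for $y\ge r_0$. On the other hand, since $m\to\infty$,
$$M(r)-M_{r_0}(r)=M(r_0)+m(r_0)\int_{r_0}^ry^{1-N}\d y=o(M(r)).$$
Therefore $M_{r_0}(r_n)/s_n\to\infty$. For fixed $\xi$ and large $n$, the supremum in Lemma \ref{lem:Psi} involves only $y\ge r_0$. We obtain $|H(-\xi)|\le1/\xi+1+\xi/2$, which proves the claim.

\smallskip\noindent\emph{Step 4: $H=0$.}
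We use the Phragm\'en--Lindel\"of theory, see \cite{Le}. The indicator $\limsup_{R\to\infty}R^{-2}\log|H(Re^{i\vartheta})|$ is nonpositive for $|\vartheta|\le\pi/3$ and for $|\vartheta-\pi|\le\pi/4$. The two remaining arcs are shorter than $\pi/2$, so it is nonpositive there by trigonometric convexity. Hence $|H(z)|\le C_\delta e^{\delta|z|^2}$ for every $\delta>0$. With this growth, the maximum principle holds in a quadrant.

Fix $\eps>0$. The function $e^{\eps(z-1)}H(z)$ is bounded by $1$ on $\Re z=1$, and it is bounded on $(-\infty,1]$ by Step 3. So it is bounded in the two quadrants which make up $\{\Re z\le1\}$, and then by $1$ in this half-plane. Letting $\eps\to0$, we see that $|H|\le1$ everywhere. Thus $H$ is constant. As $H(+\infty)=0$, we conclude that $\Psi_n(-1)\to-H(-1)=0$.
\end{proof}

\begin{proposition}\label{prop:nec}
In case \textup{(A)}, condition \eqref{W} holds. In case \textup{(B)}, $F=o(M)$.
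\end{proposition}

\begin{proof}
Let $r\le r'$, $s=s_*(r')$ and $\Psi=\Psi(\cdot,-1/s)$. Then $|\Psi|\le\eta s$ on $(0,r']$, and $\Delta(F-\Psi)=\rho\Psi/s$. By \eqref{eq:dM},
$$|F(r')-F(r)|\le\big(\eta(r)+\eta(r')\big)s+\big(M(r')-M(r)\big)\sup_{y\ge r}\frac1{m(y)}\int_0^y\eta\d m.$$
As $r\to\infty$, this is $o\big(s_*(r')+M(r')-M(r)\big)$, uniformly in $r'$. For $s_*=\sigma$ we get \eqref{eq:W2}, using \eqref{eq:lip}. For $s_*=M$, we let $r'\to\infty$ and then $r\to\infty$ to get $F=o(M)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:crit} and Corollary \ref{cor:power}}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The statements for $v$ follow from Lemma \ref{lem:red} and Propositions \ref{prop:suf} and \ref{prop:nec}. Theorem \ref{thm:equi} transfers them to $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Hypothesis \eqref{H} holds in every case. For large $r$ we have $M'\asymp r^{1-\gamma}$ if $\gamma<N$, and $M'\asymp r^{1-N}\log r$ if $\gamma=N$.

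Unless $\gamma=2<N$, it follows that $\rho M\le CM'^2$ for all $r$. Then
$$\Delta(M^2)=2M'^2+2\rho M\le C'\Delta(\sigma^2),$$
so (b) holds and $\sigma_t\asymp t$. Moreover $|\cE'(t)|\le2\rho/M'^2\le2C/t$, the quotient being taken at $r(t)$. Hence \eqref{W} is equivalent to $\cE(t)\to0$.

If $\gamma=2<N$, then $M\asymp\sigma^2\asymp\log r$. Hardy's inequality bounds $\lambda_1$ from below, so (c) holds. Also
$$(N-2)F(r)=\int_0^r(y-y^{N-1}r^{2-N})f\rho\d y=\int_0^ryf\rho\d y+O(1).$$
So \eqref{eq:W2} means that $\int_r^{r'}yf\rho\d y=o\big(\log(r'/r)+\sqrt{\log r}\big)$. Cutting into windows as in Lemma \ref{lem:red}, we obtain the stated condition.
\end{proof}

\subsection{A medium in which non-locality matters}

\begin{proposition}\label{prop:ex}
Let $N\ge3$, let $J$ have compact support, and put
$$\rho_0(x)=\frac1{(2+|x|^2)\log(e+|x|)}.$$
There are a radial density $\rho\ge\rho_0$, satisfying the standing assumptions, and a bounded $u_0\ge0$ such that $u$ isothermalises while $v(0,t)$ has no limit.
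\end{proposition}

\begin{proof}
We take $\rho=\rho_0+\omega$, where $\omega$ is radial and continuous, $0\le\omega\le1$, and
$$|\{0<\omega<1\}|<\infty,\qquad\int_{B_r}(\omega-\rho_0)=O(1),\qquad J\ast\omega\sim k\ast\omega\sim\rho_0\ \text{ at infinity}.$$
To build $\omega$, cut $\R^N$ into a locally finite family of thin shells. In each shell choose a subshell whose volume is the $\rho_0$-mass of the shell, and smooth slightly the indicator of their union. Since $J$ and $k$ are integrable with compact support, the last condition holds if the shells become thin fast enough.

Then $M'\asymp(r\log r)^{-1}$ at infinity. So $M\to\infty$, while $\sigma(\infty)<\infty$. Let $u_0=1+\cos M$.

For the local problem, the martingale $M(X_t)-t$ has variance $\sigma(r)^2$ at time $\tau_r$. It therefore converges almost surely to $\Theta=\lim(M(r)-\tau_r)$, and
$$|\E e^{i\Theta}|=\lim_{r\to\infty}|\phi(r,i)|^{-1}\ge e^{-\sigma(\infty)^2/2}>0.$$
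Thus $v(0,t)=1+\Re(e^{it}\E e^{i\Theta})+o(1)$ has no limit.

For the non-local problem, $\cL M=k\ast\rho\sim2\rho_0$ and $M'^2=o(\rho_0)$. Hence, at infinity,
$$\cL e^{iM}=2i\rho_0e^{iM}+o(\rho_0),\qquad\cL(\omega e^{iM})=(\rho_0-\omega)e^{iM}+o(\rho_0).$$
Both expressions are $O(\rho)$ everywhere. Outside $\{0<\omega<1\}$ we have $\rho_0/\rho=1-\omega+o(1)$ and $\omega/\rho=\omega+o(1)$. Since $\sum_n\|J^{\ast n}\|_\infty<\infty$, the process $Y$ almost surely leaves any given set of finite measure for good. Fix $x$, and put
$$z_1=Q_t\big((1-\omega)e^{iM}\big)(x),\qquad z_2=Q_t(\omega e^{iM})(x).$$
Dynkin's formula and dominated convergence give
$$z_1'=(2i-1)z_1+z_2+o(1),\qquad z_2'=z_1-z_2+o(1).$$
The matrix of this system has the double eigenvalue $-1+i$. So $u(x,t)=1+\Re(z_1+z_2)\to1$, and the convergence is locally uniform by Lemma \ref{lem:et}.
\end{proof}

\section{Unbounded solutions}\label{sect:unb}

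We work under the hypotheses of Theorem \ref{thm:unb}, with $t\ge1$ and $L=t^{1/(2-\gamma)}$.

\subsection{Moment bounds}

\begin{lemma}\label{lem:mom}
Let $w=(1+|x|^2)^n$, where $n\ge1$ is an integer. Then $P_tw+Q_tw\le C_n(w+L^{2n})$.
\end{lemma}

\begin{proof}
Both $\Delta w$ and $\cL w$ are polynomials of degree $2n-2$. By Young's inequality they are bounded by
$$C\rho\,w^{1-(2-\gamma)/(2n)}\le\rho\,(w+C'L^{2n})/t.$$
So $(x,s)\mapsto e^{s/t}(w+C'L^{2n})$ is a positive supersolution of both equations. It lies above the minimal solutions with data $w$. Take $s=t$.
\end{proof}

\subsection{Asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{thm:unb}]
Split $u_0$ at the radius $R=Lt^\delta$. By Lemma \ref{lem:mom}, the outer part contributes less than any power of $1/t$ to $u$ and $v$, locally uniformly. The inner part has $\L^p(\rho)$ norm at most $CR^{\alpha+N/p}$. Theorem \ref{thm:op}, with $\delta$ small and $p$ large, gives $u-v=O(t^{\beta-1+\eps})$ in $\L^p_{\rm loc}$, and hence also for smaller $p$.

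It remains to prove the formula for $v$, by a standard scaling argument. By Lemma \ref{lem:mom}, $v=O(t^\beta)$ locally uniformly, so it suffices to work at a fixed point $x$. Let $X_0=x$. The process $X^L_s=(X_{ts}-x)/L$ starts at $0$ and corresponds to the density
$$\rho_L(y)=L^\gamma\rho(x+Ly)\le C_x|y|^{-\gamma},$$
which tends to $|y|^{-\gamma}$ locally uniformly away from $0$.

Since $\gamma<\min(N,2)$, the integral $\int_0^s|B_\tau|^{-\gamma}\d\tau$ is almost surely finite, and it increases strictly to infinity. By dominated convergence the clocks converge, so $X^L_1$ converges in law to the position $X_1^\infty$ of the process with density $|y|^{-\gamma}$. That process is rotation invariant. By It\^o's formula, $2|X^\infty|^{2-\gamma}/(2-\gamma)^2$ is a squared Bessel process of dimension $2(N-\gamma)/(2-\gamma)$. The law of $X_1^\infty$ is therefore proportional to $G_1(y)|y|^{-\gamma}\d y$.

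The density $g$ of $X^L_s$ with respect to $\rho_L\d y$ is a nonnegative solution of $\rho_Lg_s=\Delta g$ of unit mass. Interior parabolic estimates make these densities locally bounded and equicontinuous for $y\ne0$ and $s>0$. So they converge pointwise at $s=1$, and the laws converge in total variation by Scheff\'e's lemma. Lemma \ref{lem:mom} extends the convergence to total variation with weight $(1+|y|)^\alpha$.

After the same rescaling, the probability measure proportional to $G_t\rho\d y$ has the same limit in this norm, by dominated convergence. We integrate $u_0(x+Ly)\le Ct^\beta(1+|y|)^\alpha$ against the difference of the two measures, and the formula follows.
\end{proof}

\end{document}
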